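\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\def\Cb{{\rm C}_{\rm b}}
\def\Cci{{\rm C}_{\rm c}^\infty}
\def\Lipb{{\rm Lip}_{\rm b}}
\def\R{\mathbb{R}}
\def\Rd{\mathbb{R}^d}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\fS{\mathfrak{S}}
\def\d{{\rm d}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

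\begin{document}

\title[A Trotter--Kato theorem for convex monotone semigroups]{Resolvents and a Trotter--Kato theorem for convex monotone semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ordinary generator of every strongly continuous convex monotone semigroup on a weighted space of continuous functions over a Polish space is densely defined, has a resolvent, and determines the semigroup through the Euler formula. We deduce that a sequence of such semigroups, or of discretizations in time and space, converges if and only if it is stable and the generators converge in the graph sense. This replaces the equicontinuity, Lipschitz and translation hypotheses in the stability theorem of Blessing, Kupper and Nendel by necessary and sufficient conditions. For semigroups on $\Rd$ that commute with constants, we also determine exactly when convergence of the generators on smooth test functions is enough.

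\smallskip
\noindent\textit{Key words:} convex monotone semigroup, nonlinear resolvent, Trotter--Kato theorem, Chernoff approximation, comparison principle

\smallskip
\noindent\textit{MSC 2020:} Primary 47H20; 35B35; Secondary 47H07; 49L25; 49M25
\end{abstract}

\maketitle

\section{Introduction}

In this article, we characterize the convergence of convex monotone semigroups in terms of their infinitesimal generators. The model is the linear Trotter--Kato theorem, cf.\ Trotter~\cite{Trotter} and Ethier and Kurtz~\cite{EK}: a uniformly bounded sequence of semigroups converges if and only if the graphs of the generators approximate the graph of the limit generator. For nonlinear contraction semigroups, only parts of this theorem are available. If the semigroups are generated by m-dissipative operators in the sense of Crandall and Liggett~\cite{CL}, convergence of the resolvents implies convergence of the semigroups, see Br\'ezis and Pazy~\cite{BP} and Kurtz~\cite{Kurtz}. The converse is known in Hilbert spaces and in sufficiently smooth Banach spaces, see B\'enilan~\cite{Ben}, Kobayashi~\cite{Kob} and Reich~\cite{Reich}. Likewise, the generator of a contraction semigroup is densely defined in Hilbert spaces, cf.\ K\=omura~\cite{Kom}, but not always in spaces of continuous functions, see~\cite[Section~4]{CL}.

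Convex monotone semigroups describe value functions of stochastic control problems and Markov dynamics under model uncertainty. Our starting point is the work of Blessing, Kupper and Nendel~\cite{BKN}. They consider sequences of semigroups over $\Rd$ which are uniformly bounded and uniformly continuous from above. We call such sequences stable. If the orbits of a dense set of functions are equicontinuous in space and Lipschitz in time, then a subsequence converges~\cite[Theorem~2.5]{BKN}. The whole sequence converges if, in addition, the semigroups preserve Lipschitz continuity, almost commute with translations, and have generators that converge on smooth functions~\cite[Theorem~2.13]{BKN}. Since the domain of the generator is not invariant, uniqueness has so far been based on extended generators, namely the monotone generator of Denk et al.~\cite{DKN} and the upper $\Gamma$-generator of Blessing et al.~\cite{BDKN}. The other established route uses viscosity solutions and presupposes a comparison principle, cf.\ Barles and Souganidis~\cite{BS}, Feng and Kurtz~\cite{FK} and Kraaij~\cite{Kraaij22}. Without comparison, several semigroups can share the same generator on smooth functions. For local sublinear operators, they have recently been described by Park et al.~\cite{PCP}.

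The convergence criteria just mentioned are sufficient conditions. We show that the linear equivalence holds without additional hypotheses. By Theorem~\ref{thm:gen}, the ordinary generator $A$ of any strongly continuous convex monotone semigroup is densely defined and closed, the equation $u-\lambda Au=f$ is solvable for small $\lambda>0$, and
\[ S(t)f=\lim_{m\to\infty}\big(\id-\tfrac{t}{m}A\big)^{-m}f. \]
In particular, $A$ determines the semigroup, which answers the question raised in the introduction of~\cite{BDKN} without extending the generator. Our main result, Theorem~\ref{thm:main}, states that
\[ S_n\to S \quad\Longleftrightarrow\quad (S_n)_{n\in\N}\text{ is stable and }A_n\to A\text{ in the graph sense}. \]
If the limit is not known in advance, its existence is equivalent to stability, a density condition and a range condition. The state space is any Polish space, time and space may be discretized, and the semigroups need not be quasi-contractive.

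Convergence of the generators on smooth functions alone is not enough, even if all hypotheses of~\cite{BKN} except the translation condition hold, see Subsection~\ref{sec:counter}. Theorem~\ref{thm:test} identifies the operators on test functions for which every approximation converges: they are exactly those satisfying the comparison principle. Sufficiency is the argument of~\cite{BS}, while necessity appears to be new. Corollary~\ref{cor:limit} then shows that the Lipschitz and translation estimates for Chernoff approximations in~\cite{BKN} are needed only for the limit. These results on test functions are less general than the preceding ones, as we prove them only for semigroups on $\Cb(\Rd)$ that commute with constants.

Several ideas in the proofs have classical origins. We approximate the resolvent by resolvents of difference quotients, as in~\cite{Kom}, and we use the two-index recursion of~\cite{CL} for the Euler formula. In our arguments, convexity replaces both the geometry of the Banach space and contractivity. For concrete control problems, the resolvent is a discounted value function, see~\cite{FK} and Kraaij~\cite{Kraaij20}. The schemes in the proof of Theorem~\ref{thm:test} are inspired by the duality of Fleming and Vermes~\cite{FV}. Theorem~\ref{thm:doubling} adapts the doubling of variables from Crandall et al.~\cite{CIL}, in the nonlocal form of Barles and Imbert~\cite{BI} and Della Corte et al.~\cite{DFKN}.

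\section{Setup and main results}

\subsection{Basic notation and the mixed topology}

Let $X$ be a complete separable metric space. For a nonempty closed set $Y\subset X$, we denote by $\Cb(Y)$ the space of bounded continuous functions with supremum norm $\|\cdot\|$ and by $B(r)$ its closed ball of radius $r$. We write $K\Subset X$ for compact sets and put $\|f\|_K:=\sup_{K\cap Y}|f|$, which is zero if $K\cap Y=\emptyset$. Functions on $X$ are restricted to $Y$ without further mention.

Let $X_n\subset X$ be nonempty closed sets such that every $x\in X$ is the limit of a sequence $x_n\in X_n$. For $f_n\in\Cb(X_n)$ and $f\in\Cb(X)$, we write $f_n\to f$ if
\[ \sup_{n\in\N}\|f_n\|<\infty \quad\text{and}\quad \|f_n-f\|_K\to 0\quad\text{for all }K\Subset X. \]
For $X_n=X$, this is convergence in the mixed topology. All limits of functions are understood in this sense, and a set is called dense if every $f\in\Cb(X)$ is the limit of a sequence from it. A family of operators $\Phi$ is equicontinuous on $B(r)$ if, for all $\epsilon>0$ and $K\Subset X$, there are $\delta>0$ and $K'\Subset X$ such that $\|\Phi f-\Phi g\|_K\le\epsilon$ for all $\Phi$ and $f,g\in B(r)$ with $\|f-g\|_{K'}\le\delta$.

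The article~\cite{BKN} works with weighted spaces ${\rm C}_\kappa$, normed by $\|\kappa f\|$ for a continuous function $\kappa>0$. The map $f\mapsto\kappa f$ is an isometric order isomorphism onto $\Cb$ which preserves the above convergence. Hence, all results up to Subsection~\ref{sec:stab} hold for arbitrary weights, and we take $\kappa\equiv1$.

\begin{definition}
Let $h\in[0,1]$. Put $\T:=h\N_0$ if $h>0$ and $\T:=\R_+$ if $h=0$. A convex monotone semigroup on $\Cb(Y)$ with step size $h$ is a family $S=(S(t))_{t\in\T}$ of operators on $\Cb(Y)$ such that
\begin{enumerate}
\item $S(t)$ is convex and monotone, and $S(t)f_k\downarrow0$ whenever $f_k\downarrow0$,
\item $S(0)=\id$ and $S(s+t)=S(s)S(t)$,
\item if $h=0$, then $t\mapsto S(t)f$ is continuous for all $f\in\Cb(Y)$.
\end{enumerate}
If $h=0$, we call $S$ strongly continuous and define its generator by $Au:=\lim_{t\downarrow0}(S(t)u-u)/t$ on the set $D(A)$ of all $u$ for which this limit exists. If $h>0$, we put $A:=(S(h)-\id)/h$ and $D(A):=\Cb(Y)$.
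\end{definition}

Time arguments are always taken from $\T$, and operators are identified with their graphs.

\begin{definition}
A family $\fS$ of convex monotone semigroups, each with its own closed set and step size, is stable if
\[ M_T(r):=\sup_{S\in\fS}\sup_{t\le T}\|S(t)r\|<\infty \quad\text{and}\quad \lim_{k\to\infty}\sup_{S\in\fS}\sup_{t\le T}\|S(t)f_k\|_K=0 \]
for all $r,T\ge0$, $K\Subset X$ and $f_k\in\Cb(X)$ with $f_k\downarrow0$.
\end{definition}

By Lemma~\ref{lem:equi}, the operators $S(t)$ with $S\in\fS$ and $t\le T$ are then uniformly Lipschitz and equicontinuous on every ball. Stability is equivalent to conditions~(i) and~(ii) of~\cite[Assumption~2.3]{BKN}. Finite families are stable by Dini's theorem. For $\tau\in\T\cap(0,1]$, the skeleton $S^\tau:=(S(k\tau))_{k\in\N_0}$ is a semigroup with step size $\tau$. Adding skeletons affects neither stability nor $M_T$, so we assume that stable families contain them.

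Throughout, $S_n$ is a convex monotone semigroup on $\Cb(X_n)$ with generator $A_n$, time set $\T_n$ and step size $h_n\in[0,1]$, where $h_n\to0$. For a strongly continuous convex monotone semigroup $S$ on $\Cb(X)$, we write $S_n\to S$ if
\[ S_n(t_n)f_n\to S(t)f \quad\text{whenever } f_n\to f \text{ and } \T_n\ni t_n\to t. \]
We say that $(S_n)_{n\in\N}$ converges if such an $S$ exists. By equicontinuity, the skeletons of a strongly continuous semigroup converge to it as $\tau\to0$. The graph limit of the generators is
\[ A_\infty:=\{(u,g)\colon\text{there exist }u_n\in D(A_n)\text{ with }u_n\to u\text{ and }A_nu_n\to g\}, \]
and $D(A_\infty)$ is the set of its first components.

We need the following inequality, cf.~\cite[Lemma~2.3]{BK} and~\cite{BKN}. For $u\in D(A)$ and $t\in\T$,
\begin{equation}\label{eq:duhamel}
\int_0^t\big(S(s)u-S(s)(u-Au)\big)\,\d s\le S(t)u-u\le\int_0^t\big(S(s)(u+Au)-S(s)u\big)\,\d s,
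\end{equation}
where $s$ is rounded down to $\T$. For $h>0$, this follows by summing $S(s+h)u-S(s)u=S(s)(u+hAu)-S(s)u$, since difference quotients of convex functions are monotone. For $h=0$, apply this to the skeletons $S^{t/k}$ and let $k\to\infty$. In particular,
\begin{equation}\label{eq:lip}
\|S(t)u-u\|\le 2M_T(2r)t \quad\text{if } t\le T\text{ and }u,Au\in B(r).
\end{equation}
The second assertion of the next lemma is essentially~\cite[Theorem~2.5(i)]{BKN}.

\begin{lemma}\label{lem:closed}
If $S_n\to S$, then $(S_n)_{n\in\N}$ is stable and $A_\infty\subset A$.
\end{lemma}
\begin{proof}
Suppose that stability fails. Since finite families are stable, there are $n_j\uparrow\infty$ and $t_j\to t$ such that either $\|S_{n_j}(t_j)r\|\to\infty$ for some $r$, or $\inf_j\|S_{n_j}(t_j)f_j\|_K>0$ for some $K$ and $f_j\downarrow0$. We have $f_j\to0$ by Dini's theorem, and subsequences can be completed to full sequences. Both cases thus contradict $S_n\to S$.

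Let $u_n\to u$ and $A_nu_n\to g$. Evaluate~\eqref{eq:duhamel} for $S_n$ and $u_n$ at $t_n\to t$ and $x_n\to x$. By dominated convergence, \eqref{eq:duhamel} holds for $S$ and $u$ with $g$ in place of $Au$. After division by $t$, both bounds converge to $g$ as $t\downarrow0$.
\end{proof}

\subsection{Resolvents and uniqueness of the semigroup}

Since the generator may grow superlinearly, the resolvent is in general only defined on balls.

\begin{lemma}\label{lem:res}
Let $\fS$ be stable. For every $r\ge0$, there are $\rho_r>r$ and $\lambda_r\in(0,1]$, nondecreasing and nonincreasing in $r$, respectively, such that the following statements hold for all $\lambda\in(0,\lambda_r]$:
\begin{enumerate}
\item For $S\in\fS$ and $f\in B(r)$, there is exactly one $u\in D(A)\cap B(\rho_r)$ with $u-\lambda Au=f$. We denote it by $R(\lambda)f$.
\item For $\epsilon>0$, $r'\ge0$ and $K\Subset X$, there are $\delta>0$ and $K'\Subset X$ such that
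\[ \|u\|_{K'}<\rho_r+\delta\ \text{ and }\ \|u-\lambda Au-f\|_{K'}<\delta \quad\text{imply}\quad \|u-R(\lambda)f\|_K\le\epsilon \]
for all $S\in\fS$, $f\in B(r)$ and $u\in D(A)$ with $u,Au\in B(r')$. In particular, the resolvents $R(\lambda)$ of all $S\in\fS$ are equicontinuous on $B(r)$.
\item If $S_n,S\in\fS$ satisfy $S_n\to S$ and $B(r)\ni f_n\to f$, then $R_n(\lambda)f_n\to R(\lambda)f$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $M:=M_3$, $\rho_r:=M(r)+1$, $\lambda_r^0:=1/M(5\rho_r)$ and $\lambda_r:=\lambda^0_{\rho_r}$.

First, we prove (i) and (ii) for step sizes $h>0$ and all $\lambda\le\lambda_r^0$. Let $I:=S(h)$ and $\theta:=\lambda/(\lambda+h)$. The resolvent equation is the fixed point equation of
\[ J_fu:=\theta Iu+(1-\theta)f. \]
The map $(u,f)\mapsto J_f^ju$ is convex and monotone and vanishes at zero. By induction, convexity gives
\begin{equation}\label{eq:jensen}
-J^j_{-f}(-u)\le J_f^ju\le\theta^jI^ju+(1-\theta)\sum_{i<j}\theta^iI^if.
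\end{equation}
Let $N:=\lceil1/h\rceil$. For $j\in\{N,N+1\}$, we have $jh\le3$ and $\theta^j\le(1+jh/\lambda)^{-1}\le\lambda$. Hence, for $f\in B(r)$ and $\rho:=\rho_r$, both $J_f^N$ and $J_f^{N+1}$ map $B(5\rho)$ into $B(\rho)$. For $u,v\in B(\rho)$ with $\delta:=\|u-v\|>0$, convexity implies
\[ J_f^Nu-J_f^Nv\le\frac{\delta}{4\rho}\Big(J_f^N\big(v+\tfrac{4\rho}{\delta}(u-v)\big)-J_f^Nv\Big)\le\frac\delta2. \]
Thus $J_f^N$ has a unique fixed point $u\in B(\rho)$. Since $J_fu=J_f^{N+1}u\in B(\rho)$ is also a fixed point of $J_f^N$, we get $J_fu=u$. This proves (i) and
\begin{equation}\label{eq:picard}
\|J_f^{lN}v-R(\lambda)f\|\le2^{1-l}\rho\quad\text{for all }v\in B(\rho)\text{ and }l\in\N.
\end{equation}
Consequently, $R(\lambda)$ is convex and monotone on $B(r)$. Moreover, for $v\in B(\rho)$, the inequality $v\le J_fv$ implies $v\le R(\lambda)f$, and $v\ge J_fv$ implies $v\ge R(\lambda)f$.

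For (ii), put $g:=u-\lambda Au$ and let $v$ be the truncation of $u$ at $\pm\rho$. Since $u=J_g^{lN}u$,
\[ \|u-R(\lambda)f\|_K\le\|J_g^{lN}u-J_f^{lN}v\|_K+2^{1-l}\rho. \]
Fix a large $l$. By~\eqref{eq:jensen} and Lemma~\ref{lem:equi}(ii), the maps $(u,g)\mapsto J_g^{lN}u$ are equicontinuous on bounded sets, which yields (ii). Equicontinuity of the resolvents follows with $r':=2\rho/\lambda$.

Second, we compare different step sizes. Let $h>0$, $\lambda\le\lambda^0_{r+1}$ and $f\in B(r)$ with $Af\le c$ for a constant $c\ge0$. Let $\tau=kh\in(0,1]$ and $\Theta:=\theta^k$. Then
\[ J'_gv:=\Theta I^kv+(1-\Theta)g \]
is the fixed point map of the skeleton $S^\tau$ for the parameter $\tau\Theta/(1-\Theta)\le\lambda$. Let $R'$ be the corresponding resolvent. We claim that
\begin{equation}\label{eq:coarse}
\|R(\lambda)f-R'f\|\le C\tau,
\end{equation}
where $C$ depends only on $\fS$, $r$, $c$ and $\lambda$. Let $u:=R(\lambda)f$, and let $L$ be a common Lipschitz constant on $B(\rho_r+c)$ of the operators $S(t)$ with $t\le1$. We may assume that $\beta:=Lc\tau\le1$, since otherwise the claim is trivial. From $If\le f+ch$, we obtain $I^if\le f+\beta$ for $i\le k$. Hence, \eqref{eq:jensen} gives $u=J_f^ku\le J'_{f+\beta}u$, and so $u\le R'(f+\beta)$.

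For the lower bound, put $z_i:=\theta^iu+(1-\theta^i)f$. Convexity and $\theta Iu=u-(1-\theta)f$ yield
\[ Iz_i\le\theta^iIu+(1-\theta^i)(f+ch)\le z_{i-1}+(1-\Theta)ch\quad\text{for }1\le i\le k. \]
Applying $I^{i-1}$ and summing over $i$ gives $I^kz_k\le u+(1-\Theta)\beta$. Therefore,
\[ z_k=\Theta u+(1-\Theta)f\ge J'_{f-\beta}z_k, \]
which implies $z_k\ge R'(f-\beta)$. Finally, $\|z_k-u\|\le2\rho_r(1-\Theta)\le2\rho_r\tau/\lambda$, and the convexity of $R'$ on $B(r+1)$ gives $\|R'(f\pm\beta)-R'f\|\le2\rho_{r+1}\beta$. This proves~\eqref{eq:coarse}.

Third, let $S_n\to S$ with $h_n>0$ for all $n$, let $B(r)\ni f_n\to f$ and let $\lambda\le\lambda_r$. We show that $R_n(\lambda)f_n$ converges. For $\sigma\in(0,1]$, define
\[ l_n:=\lceil\sigma/h_n\rceil\quad\text{and}\quad \bar f_n:=\frac1{l_n}\sum_{i<l_n}S_n(ih_n)f_n\in B(M(r)). \]
Then $\bar f_n\to\frac1\sigma\int_0^\sigma S(s)f\,\d s$, and convexity gives
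\[ A_n\bar f_n\le\frac{S_n(l_nh_n)f_n-f_n}{l_nh_n}\le\frac{2M(r)}\sigma. \]
Fix an integer $j\ge2$. We apply the second step to $\bar f_n$ with radius $M(r)$ and $\tau_n:=h_n\lceil1/(jh_n)\rceil\to1/j$. The weights $\Theta_n$ converge, and $\lceil1/\tau_n\rceil=j$ for large $n$. Since $S_n\to S$, each fixed iterate of the coarse map $J'$, started at zero, converges as $n\to\infty$. By~\eqref{eq:picard} and Lemma~\ref{lem:conv}(ii), the sequence $R_n'\bar f_n$ converges. As $j$ is arbitrary, \eqref{eq:coarse} and Lemma~\ref{lem:conv}(ii) show that $R_n(\lambda)\bar f_n$ converges. Moreover,
\[ \limsup_{n\to\infty}\|\bar f_n-f_n\|_K\le\sup_{s\le\sigma}\|S(s)f-f\|_K\to0\quad\text{as }\sigma\downarrow0. \]
By equicontinuity of the resolvents, $u_n:=R_n(\lambda)f_n$ therefore converges to some $u\in B(\rho_r)$. Since $A_nu_n=(u_n-f_n)/\lambda$ also converges, Lemma~\ref{lem:closed} yields $u\in D(A)$ and $u-\lambda Au=f$.

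Fourth, let $S\in\fS$ be strongly continuous, and denote the generators and resolvents of its skeletons by $A^\tau$ and $R^\tau$. The third step, applied to the skeletons, gives existence in (i). If $u\in B(\rho_r)$ is any solution, then $A^\tau u\to Au$, and (ii) for the skeletons shows that $R^\tau(\lambda)f\to u$ as $\tau\downarrow0$. This proves uniqueness. Statement (ii) passes to the limit $\tau\downarrow0$, because~\eqref{eq:lip} bounds $\|A^\tau u\|$ in terms of $r'$.

To prove (iii), let $X_n\ni x_n\to x$. Whenever $h_n=0$, replace $S_n$ by a skeleton with step size at most $1/n$, so fine that $(R_n(\lambda)f_n)(x_n)$ changes by at most $1/n$. The third step gives $(R_n(\lambda)f_n)(x_n)\to(R(\lambda)f)(x)$, and Lemma~\ref{lem:conv}(i) applies.
\end{proof}

\begin{remark}\label{rem:contr}
If all operators $S(t)$ with $S\in\fS$ are contractions, then Lemma~\ref{lem:res} holds for all $\lambda>0$. Indeed, for $c\ge1$, the semigroups $S(c\,\cdot)$ form a stable family with generators $cA$ and the same function $M_3(r)=r$. For $h>0$, the map $J_f$ is a monotone $\theta$-contraction on $\Cb(Y)$, so $R(\lambda)$ is a contraction. This property passes to the limit $h\downarrow0$.
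\end{remark}

\begin{lemma}\label{lem:euler}
Let $\fS$ be stable and $r,T\ge0$. There are $r_1\ge r$, $\bar\lambda\in(0,\lambda_{r_1}]$ and $C\ge0$ with the following properties:
\begin{enumerate}
\item If $S\in\fS$ has step size $h$, $0<\lambda\le\bar\lambda$, $h\le\lambda$, $m\lambda\le T$ and $f\in B(r)$, then $R(\lambda)^mf$ is well-defined and belongs to $B(r_1)$.
\item For $\epsilon>0$ and $K\Subset X$, there are $\delta>0$ and $K'\Subset X$ such that, in the situation of (i),
\[ \|R(\lambda)^mf-S(t)f\|_K\le\epsilon+C\lambda/\tau^2 \]
whenever $\lambda\le\tau\le1$, $|t-m\lambda|\le\tau$ and $\sup_{s\le3\tau}\|S(s)f-f\|_{K'}\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:res}(iii), the case $h=0$ follows by passing to the limit along skeletons whose time sets contain $t$. So let $h>0$, and define $I$ and $\theta$ as before. Put $M:=M_{T+2}$ and $N:=\lceil(m\lambda+\tau)/h\rceil$. Suppose that functions $v(k,j)$ satisfy
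\begin{equation}\label{eq:rec}
v(k,j)\le\theta Iv(k+1,j)+(1-\theta)v(k,j-1)\quad\text{for }0\le k<N\text{ and }1\le j\le m.
\end{equation}
Consider the random walk started at $(0,m)$ which increases $k$ with probability $\theta$ and decreases $j$ otherwise. Let $Z$ be the value of $k$ when $j$ reaches zero. By convexity and monotonicity, $(I^kv(k,j))(x)$ is a submartingale until $k=N$ or $j=0$. Hence,
\begin{equation}\label{eq:walk}
v(0,m)\le\E\big[I^Zv(Z,0);\,Z<N\big]+\P(Z\ge N)\max_j\|I^Nv(N,j)\|.
\end{equation}
As $Z$ is a sum of $m$ independent geometric variables, $hZ$ has mean $m\lambda$ and variance $m\lambda(\lambda+h)\le2T\lambda$. Thus the event $G:=\{|hZ-m\lambda|<\tau\}$ satisfies $\P(G^c)\le2T\lambda/\tau^2$, and $0<(N-Z)h<3\tau$ on $G$.

Let $u_j:=R(\lambda)^jf$ and $w_k:=I^kf$. We have $u_j=\theta Iu_j+(1-\theta)u_{j-1}$, and convexity gives $2Iw-Iu\le I(2w-u)$ for all $u$ and $w$. Therefore, \eqref{eq:rec} holds for each of the choices
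\[ v(k,j)=u_j,\qquad v(k,j)=-u_j,\qquad v(k,j)=2w_{N-k}-u_j. \]

Put $r_1:=M(r)+1$, and choose $\bar\lambda\le\lambda_{r_1}$ with $2T\bar\lambda M(\rho_{r_1})\le1$. If $u_0,\dots,u_{m-1}\in B(r_1)$, then $u_m$ exists in $B(\rho_{r_1})$. Inequality~\eqref{eq:walk} with $\tau=1$ and the first two choices gives $\pm u_m\le M(r)+1$. This proves (i) by induction.

For (ii), take $\delta$ and $K'$ from the equicontinuity on $B(3r_1)$ of the operators $S(s)$ with $s\le T+2$, for the tolerance $\epsilon/2$. On $G$, we have $\|w_{N-Z}-f\|_{K'}\le\delta$. Hence, both $I^Zf$ and $I^Z(2w_{N-Z}-f)$ differ from $w_N=I^Zw_{N-Z}$ by at most $\epsilon/2$ on $K$. The first and third choices in~\eqref{eq:walk} yield
\[ \|u_m-w_N\|_K\le\epsilon/2+2M(3r_1)\P(G^c). \]
Since $w_N=S(t)S(Nh-t)f$ and $0\le Nh-t\le3\tau$, we also have $\|w_N-S(t)f\|_K\le\epsilon/2$.
\end{proof}

\begin{theorem}\label{thm:gen}
Let $S$ be a strongly continuous convex monotone semigroup on $\Cb(X)$ with generator $A$. Then the following statements are valid:
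\begin{enumerate}
\item For every $r\ge0$, there are $\rho_r>r$ and $\lambda_r>0$ such that, for all $f\in B(r)$ and $\lambda\in(0,\lambda_r]$, the equation $u-\lambda Au=f$ has a unique solution $R(\lambda)f$ in $D(A)\cap B(\rho_r)$.
\item The domain $D(A)$ is dense and the graph of $A$ is sequentially closed.
\item It holds $S(t)f=\lim_{m\to\infty}R(t/m)^mf$ for all $t>0$ and $f\in\Cb(X)$.
\item If the generator of a strongly continuous convex monotone semigroup $\tilde S$ on $\Cb(X)$ extends $A$, then $\tilde S=S$.
\item If $S$ consists of contractions, then $A$ is m-dissipative, i.e., $\id-\lambda A\colon D(A)\to\Cb(X)$ is bijective with contractive inverse for all $\lambda>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statement (i) is Lemma~\ref{lem:res}(i), and (v) follows from Remark~\ref{rem:contr}. By strong continuity, the last condition in Lemma~\ref{lem:euler}(ii) holds for small $\tau$. Taking $\lambda=t/m$ gives (iii). Taking $m=1$ and $t=0$ gives $R(\lambda)f\to f$ as $\lambda\downarrow0$, so $D(A)$ is dense. Closedness is Lemma~\ref{lem:closed} with $S_n=S$. For (iv), apply Lemma~\ref{lem:res}(i) to the family $\{S,\tilde S\}$. The resolvents coincide by uniqueness, and the semigroups coincide by (iii).
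\end{proof}

\subsection{Stability of convex monotone semigroups}\label{sec:stab}

We now state the main result.

\begin{theorem}\label{thm:main}
Let $S_n$ be convex monotone semigroups on $\Cb(X_n)$ with step sizes $h_n\to0$.

{\rm(a)} For a strongly continuous convex monotone semigroup $S$ on $\Cb(X)$ with generator $A$, the following statements are equivalent:
\begin{enumerate}
\item $S_n\to S$.
\item The sequence is stable and, for every $u\in D(A)$, there are $u_n\in D(A_n)$ with $u_n\to u$ and $A_nu_n\to Au$.
\item The sequence is stable and $A_\infty=A$.
\item The sequence is stable and, for every $r\ge0$ and all sufficiently small $\lambda>0$, it holds $R_n(\lambda)f\to R(\lambda)f$ for all $f\in B(r)$.
\end{enumerate}

{\rm(b)} The sequence $(S_n)_{n\in\N}$ converges if and only if it is stable, $D(A_\infty)$ is dense and the following range condition holds. For every $r\ge0$, there is $r^*\ge r$ such that, for arbitrarily small $\lambda>0$, every $f\in B(r)$ is the limit of a sequence from
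\[ F_\lambda:=\{u-\lambda g\colon(u,g)\in A_\infty,\ u\in B(r^*)\}\cap B(r^*). \]
\end{theorem}
\begin{proof}
First, we show that the conditions in (b) are sufficient. Let $r\ge0$ and let $\lambda\le\lambda_{r^*}$ be as in the range condition. Let $f=u-\lambda g\in F_\lambda$, and choose $u_n\to u$ with $A_nu_n\to g$. Lemma~\ref{lem:res}(ii) gives $u_n-R_n(\lambda)f\to0$, so $R_n(\lambda)f$ converges. By equicontinuity of the resolvents and Lemma~\ref{lem:conv}(ii), it follows that
\begin{equation}\label{eq:resconv}
R_n(\lambda)f_n\text{ converges whenever }(f_n)_{n\in\N}\text{ converges and }f_n\in B(r).
\end{equation}
Next, for all $f_n\to f$ and $K'\Subset X$,
\begin{equation}\label{eq:modulus}
\lim_{\tau\downarrow0}\limsup_{n\to\infty}\sup_{s\le3\tau}\|S_n(s)f_n-f_n\|_{K'}=0.
\end{equation}
Indeed, this holds by~\eqref{eq:lip} if $f_n\in D(A_n)$ and $(A_nf_n)_{n\in\N}$ is bounded. By equicontinuity, it holds for every sequence with limit in $D(A_\infty)$. By density and equicontinuity, it holds in general.

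Now let $B(r)\ni f_n\to f$, $t_n\to t$, $\epsilon>0$ and $K\Subset X$. Take $r_1$, $\bar\lambda$, $C$, $\delta$ and $K'$ from Lemma~\ref{lem:euler} with $T:=t+1$. Choose $\tau\in(0,1]$ such that the upper limit in~\eqref{eq:modulus} is smaller than $\delta$. Then choose $\lambda\le\min\{\bar\lambda,\tau/2\}$ with $C\lambda/\tau^2\le\epsilon$ such that~\eqref{eq:resconv} holds for the radius $r_1$. For $m:=\lceil t/\lambda\rceil$, the sequence $R_n(\lambda)^mf_n$ converges, and
\[ \limsup_{n\to\infty}\|S_n(t_n)f_n-R_n(\lambda)^mf_n\|_K\le2\epsilon. \]
By Lemma~\ref{lem:conv}(ii), the limit $S(t)f:=\lim_{n\to\infty}S_n(t_n)f_n$ exists. Interlacing two choices of the approximating sequences shows that it depends only on $t$ and $f$.

The operators $S(t)$ are convex and monotone with $S(0)=\id$. Passing to the limit in $S_n(s_n+t_n)f=S_n(s_n)S_n(t_n)f$ gives the semigroup property. Continuity from above follows from stability, applied to compact sets $\{x\}\cup\{x_n\colon n\in\N\}$ with $X_n\ni x_n\to x$. The proof of Lemma~\ref{lem:conv}(i), applied on $\R_+\times X$, shows that $(t,x)\mapsto(S(t)f)(x)$ is continuous. This function is also bounded on bounded time intervals, so $S$ is strongly continuous and $S_n\to S$.

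Second, we prove (a). Lemma~\ref{lem:closed} and Lemma~\ref{lem:res}(iii) show that (i) implies (iv). Assume (iv) and let $u\in D(A)$. Put $r:=\|u\|+\|Au\|$ and $f:=u-\lambda Au$ for a small $\lambda>0$. Then $u=R(\lambda)f$, and $u_n:=R_n(\lambda)f$ satisfies $u_n\to u$ and $A_nu_n=(u_n-f)/\lambda\to Au$. This is (ii).

Assume (ii), so that $A\subset A_\infty$. By Theorem~\ref{thm:gen}, the conditions in (b) hold with $r^*=\rho_r$. Hence, $S_n\to\tilde S$ for some $\tilde S$. Lemma~\ref{lem:closed} shows that its generator satisfies $\tilde A\supset A_\infty\supset A$. By Theorem~\ref{thm:gen}(iv), we obtain $\tilde S=S$ and $A_\infty=A$. Thus (ii) implies (i) and (iii), while (iii) trivially implies (ii).

Third, if $S_n\to S$, then $A_\infty=A$, and the conditions in (b) hold by Lemma~\ref{lem:closed} and Theorem~\ref{thm:gen}.
\end{proof}

\begin{remark}
For $h_n>0$, the theorem gives necessary and sufficient conditions for the convergence of the Chernoff approximation $S_n(h_n)^{k_n}f$ with $k_nh_n\to t$. It also sharpens~\cite[Theorem~2.5]{BKN}. Along a convergent subsequence, the asymptotic domain is the whole domain of the limit generator. Moreover, under the hypotheses of that theorem, the full sequence converges if and only if $A_\infty$ does not change when passing to subsequences.

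In~\cite{BKN}, the time sets $\T_n$ are only assumed to be closed under sums and nonnegative differences. This case reduces to ours, since $S_n\to S$ if and only if the skeletons converge to $S$ for every null sequence of step sizes $h_n\in\T_n\setminus\{0\}$. To see the nontrivial implication, write $t_n=k_nh_n+s_n$ with $0\le s_n<h_n$, and obtain $S_n(s_n)f_n\to f$ by using $s_n$ as a step size whenever $s_n>0$.
\end{remark}

\subsection{Convergence on smooth test functions}

In this subsection, let $X:=\Rd$ and $\D:=\R+\Cci(\Rd)$. We fix an operator $H\colon\D\to\Cb(\Rd)$ satisfying the following assumption.

\begin{assumption}\label{ass:H}
The following conditions hold:
\begin{enumerate}
\item $H$ is convex with $H0=0$.
\item If $\phi-\psi$ has a global maximum at $x$, then $H\phi(x)\le H\psi(x)$.
\item For all $r>0$ and $K\Subset\Rd$, there is $\zeta\in\D$ with $0\le\zeta\le r$ and $H\zeta\le1$ such that $\zeta=0$ on $K$ and $\zeta=r$ outside a compact set.
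\end{enumerate}
\end{assumption}

Condition (ii) implies $H(\phi+c)=H\phi$ for constants $c$. Condition (iii) excludes explosion and is similar to the cut-off conditions in~\cite[Subsection~2.4]{BKN}.

\begin{definition}
A sequence $(S_n)_{n\in\N}$ is an approximation of $H$ if $S_n(t)(f+c)=S_n(t)f+c$ for all constants $c$ and if, for every $\phi\in\D$, there are $\phi_n\in D(A_n)$ with $\|\phi_n-\phi\|\to0$ and $A_n\phi_n\to H\phi$.
\end{definition}

Let $\lambda>0$ and $f\in\Cb(\Rd)$. A bounded upper semicontinuous function $u$ is a subsolution of $u-\lambda Hu=f$ if $u(x)-\lambda H\phi(x)\le f(x)$ whenever $\phi\in\D$ and $u-\phi$ has a global maximum at $x$. Supersolutions are bounded and lower semicontinuous and satisfy the reverse inequality at global minima. We say that $H$ satisfies the comparison principle if, for all $\lambda$ and $f$, every subsolution $u$ and every supersolution $v$ satisfy $u\le v$.

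\begin{lemma}\label{lem:local}
It is enough to check the comparison principle for $u$ and $v$ which, for some $r>0$, equal $-r$ and $r$, respectively, outside a compact set.
\end{lemma}
\begin{proof}
Let $r>\max\{\|u\|,\|v\|,\|f\|\}$, $\epsilon\in(0,1)$ and $x_0\in\Rd$. Take $\zeta$ from Assumption~\ref{ass:H}(iii) for $3r/\epsilon$ and $\{x_0\}$, and put
\[ u':=\max\{(1+\epsilon)u-\epsilon\zeta,-r\}\quad\text{and}\quad v':=\min\{(1-\epsilon)v+\epsilon\zeta,r\}. \]
Suppose that $u'-\phi$ has a global maximum at $x$. If $u'(x)=-r$, then $\phi$ has a global minimum at $x$, so $H\phi(x)\ge0$. Otherwise, $u-\psi$ has a global maximum at $x$ for $\psi:=(\phi+\epsilon\zeta)/(1+\epsilon)$, and $(1+\epsilon)H\psi\le H\phi+\epsilon$. In both cases, $u'(x)-\lambda H\phi(x)\le f(x)+c$ with $c:=\epsilon(r+\lambda)$. Hence, $u'-c$ is a subsolution.

In the same way, $v'+c$ is a supersolution. Here one uses $\psi:=(\phi-\epsilon\zeta)/(1-\epsilon)$ and $H\phi\le(1-\epsilon)H\psi+\epsilon$. Both functions have the required form. Comparing them at $x_0$ and letting $\epsilon\downarrow0$ gives $u(x_0)\le v(x_0)$.
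\end{proof}

\begin{theorem}\label{thm:test}
Approximations of $H$ exist, and all of them are stable. Moreover, the following statements are equivalent:
\begin{enumerate}
\item Every approximation of $H$ converges.
\item $H$ satisfies the comparison principle.
\end{enumerate}
In this case, all approximations have the same limit, its generator extends $H$, and $R(\lambda)f$ is the unique function that is both a subsolution and a supersolution of $u-\lambda Hu=f$.
\end{theorem}
\begin{proof}
First, we show that every approximation is stable. It consists of contractions, so $M_T(r)=r$. Let $f_k\downarrow0$, $r>\|f_1\|$, $\epsilon\in(0,1)$ and $K\Subset\Rd$. By Assumption~\ref{ass:H}(iii) and convexity, there is $\zeta\in\D$ with $0\le\zeta\le r$, $H\zeta\le\epsilon$, $\zeta=0$ on $K$ and $\zeta=r$ outside some $K'\Subset\Rd$. For large $n$, its approximations satisfy $\|\zeta_n-\zeta\|\le\epsilon$ and $A_n\zeta_n<2\epsilon$ on $K'\cap X_n$. The functions
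\[ w_t:=\min\{\zeta_n+2\epsilon(1+t),r\} \]
equal $r$ outside $K'$. Hence, $S_n(h)w_t\le w_{t+h}$ for $h=h_n$ if $h_n>0$, and for all small $h$ if $h_n=0$. By Dini's theorem, $f_k\le w_0$ for large $k$, uniformly in $n$. We obtain $S_n(t)f_k\le w_t\le\epsilon(3+2t)$ on $K\cap X_n$. The remaining finitely many semigroups form a stable family.

Second, assume (ii). By Remark~\ref{rem:contr}, $u_n:=R_n(\lambda)f\in B(\|f\|)$ exists for all $\lambda>0$. Put
\[ \overline u(x):=\sup\Big\{\limsup_{n\to\infty}u_n(x_n)\colon X_n\ni x_n\to x\Big\}, \]
and define $\underline u$ analogously with $\inf$ and $\liminf$. Let $\overline u-\phi$ have a global maximum at $x$. Choose $\chi\in\D$ with $\chi(x)=0$ and $\chi>0$ elsewhere. For $\epsilon\in(0,1/2)$, take $\zeta$ from Assumption~\ref{ass:H}(iii) with $\zeta(x)=0$ and $\epsilon\zeta=2\|f\|+2\|\phi\|+1$ outside a compact set. Then $\phi^\epsilon:=\phi+\epsilon(\chi+\zeta)$ satisfies
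\[ H\phi^\epsilon\le(1-2\epsilon)H\phi+\epsilon H(2\phi+\chi)+\epsilon. \]
Let $\phi_n^\epsilon$ be the approximations of $\phi^\epsilon$. Along a suitable subsequence, $u_n-\phi_n^\epsilon$ attains its maximum at points $x_n$ in a fixed compact set. Since $x$ is the only maximizer of $\overline u-\phi^\epsilon$, we get $x_n\to x$ and $u_n(x_n)\to\overline u(x)$. As $S_n$ is monotone and commutes with constants, $A_nu_n(x_n)\le A_n\phi_n^\epsilon(x_n)$. Therefore, $\overline u(x)-\lambda H\phi^\epsilon(x)\le f(x)$, and $\epsilon\downarrow0$ shows that $\overline u$ is a subsolution. The same argument, with the test function $2\phi-\phi^\epsilon$ and the bound $H(2\phi-\phi^\epsilon)\ge2H\phi-H\phi^\epsilon$, shows that $\underline u$ is a supersolution.

Comparison and Lemma~\ref{lem:conv}(i) now give $u_n\to u:=\overline u=\underline u$. Hence, $(u,(u-f)/\lambda)\in A_\infty$, and the range condition holds with $r^*=r$. Since $\D\subset D(A_\infty)$ is dense, Theorem~\ref{thm:main} yields (i), $H\subset A$ and $u=R(\lambda)f$. Interlacing two approximations gives another one, so the limit is always the same.

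Third, we construct two approximations. Let $u$ be a subsolution and $v$ a supersolution, both constant outside a compact set. The constants $-\|f\|$ and $\|f\|$ form such a pair. For each $b\in\N$, the set $\{(\phi,H\phi)\colon\|H\phi\|\le b\}$ is separable for uniform convergence in the first and locally uniform convergence in the second component. Hence, there are $\phi^1=0,\phi^2,\ldots\in\D$ such that every $\phi\in\D$ admits indices $j_n\le n$ with $\|\phi^{j_n}-\phi\|\to0$ and $H\phi^{j_n}\to H\phi$.

Fix $n$. Let $X_n$ be a closed ball around zero, of radius at least $n$, such that $u,v,\phi^1,\dots,\phi^n$ are constant outside its interior. Choose $v_k\in\Cb(X_n)$ with $v_k\uparrow v$. For $k\in\N$, let $P$ be one of the sets
\[ P_1:=\{(\phi^i,H\phi^i)\colon i\le n\}\quad\text{and}\quad P_2:=P_1\cup\{(v_k,(v_k-f)/\lambda)\}. \]
For bounded functions $w$ on $X_n$, define
\[ (Lw)(x):=\inf\big\{p(x)+c+\tfrac1kq(x)\colon(p,q)\in\conv P,\ c\in\R,\ p+c\ge w\text{ on }X_n\big\}. \]
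The operator $L$ is convex and monotone and commutes with constants. Its values are continuous, being infima of equicontinuous families. Clearly, $Lp\le p+q/k$ for $(p,q)\in P$. We claim that, for large $k$,
\begin{equation}\label{eq:lower}
Lw\ge w+\tfrac1k\big(g-\tfrac1n\big)
\end{equation}
for all $(w,g)\in P_1$ and, if $P=P_1$, also for $(w,g)=(u,(u-f)/\lambda)$.

Suppose that this fails for some $(w,g)$ along a subsequence. Then there are $x_k\in X_n$, $(p_k,q_k)\in\conv P$ and $c_k\in\R$ with $p_k+c_k\ge w$ and
\begin{equation}\label{eq:touch}
0\le p_k(x_k)+c_k-w(x_k)<\tfrac1k\big(g(x_k)-q_k(x_k)-\tfrac1n\big).
\end{equation}
The right-hand side tends to zero. We may assume that $x_k\to x$, $c_k\to c$, and that the weights of $\phi^i$ and $v_k$ in $p_k$ converge to $a_i$ and $a_0$, respectively. Here $a_0=0$ if $P=P_1$. For $\psi:=c+\sum_{i\ge1}a_i\phi^i$, we obtain $\psi+a_0v\ge w$ on $X_n$ and therefore on $\Rd$. We have $\liminf_kv_k(x_k)\ge v(x)$ and $\limsup_kw(x_k)\le w(x)$. Thus~\eqref{eq:touch} forces $\psi(x)+a_0v(x)=w(x)$, $w(x_k)\to w(x)$ and, if $a_0>0$, also $v_k(x_k)\to v(x)$. Consequently,
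\[ \gamma:=\sum_{i\ge1}a_iH\phi^i(x)+a_0\frac{v(x)-f(x)}\lambda=\lim_{k\to\infty}q_k(x_k)\le g(x)-\frac1n. \]
If $a_0=0$, then $w-\psi$ has a global maximum at $x$. By Assumption~\ref{ass:H}(ii) or the subsolution property, $g(x)\le H\psi(x)\le\gamma$. If $a_0>0$, then $w\in\D$, and $v-\psi'$ has a global minimum at $x$ for $\psi':=(w-\psi)/a_0$. Hence, $H\psi'(x)\le(v(x)-f(x))/\lambda$, and convexity gives $g(x)=Hw(x)\le\gamma$. Both cases are contradictory, which proves the claim.

Fix $k\ge n$ such that~\eqref{eq:lower} holds, and put $h_n:=1/k$ and $I_n:=L-L0$. Since $X_n$ is compact, the powers of $I_n$ form a convex monotone semigroup $S_n$ on $\Cb(X_n)$. From $-h_n/n\le L0\le0$, we obtain $\|A_n\phi^j-H\phi^j\|\le1/n$ for $j\le n$. Therefore, both choices of $P$ give approximations of $H$.

Fourth, assume (i), and let $u$ and $v$ be as in the third step. For $P=P_1$, inequality~\eqref{eq:lower} gives $u\le J_{f+\lambda/n}u$, where $J$ is the fixed point map of $I_n$, extended to bounded functions. For $P=P_2$, the bound $Lv_k\le v_k+h_n(v_k-f)/\lambda$ gives $v_k\ge J_{f-\lambda/n}v_k$. Iterating these monotone contractions yields
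\[ u\le R_n(\lambda)f+\lambda/n\quad\text{for }P_1,\qquad v\ge v_k\ge R_n(\lambda)f-\lambda/n\quad\text{for }P_2. \]
By (i) and interlacing, both approximations have the same limit. Lemma~\ref{lem:res}(iii) and Remark~\ref{rem:contr} imply $u\le R(\lambda)f\le v$. Now (ii) follows from Lemma~\ref{lem:local}.
\end{proof}

The next criterion involves only $H$. It requires neither locality nor an explicit representation of the operator.

\begin{theorem}\label{thm:doubling}
Suppose that, for every $K\Subset\Rd$, there are $\Psi_j\in\Cb^3(\Rd)$ with $\Psi_j\ge\Psi_j(0)=0$ and $\inf_{|z|\ge\delta}\Psi_j(z)\to\infty$ for all $\delta>0$ such that
\[ \limsup_{j\to\infty}\big(H\phi_j(x_j)-H\psi_j(y_j)\big)\le0 \]
whenever $\phi_j,\psi_j\in\D$, the function $\phi_j(x)-\psi_j(y)-\Psi_j(x-y)$ has a global maximum at $(x_j,y_j)\in K^2$, and $\Psi_j(x_j-y_j)\to0$. Then every approximation of $H$ converges.
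\end{theorem}
\begin{proof}
We verify the comparison principle. Let $u$ and $v$ be as in Lemma~\ref{lem:local}, with compact set $K_0$. For $\vartheta\in(0,1)$, put $U:=(1+\vartheta)u$, $V:=(1-\vartheta)v$ and $m:=\max(U-V)$. It suffices to show that $m\le2\vartheta\|f\|$, and we may assume $m>0$.

Let $K$ be the closed $2$-neighborhood of $K_0$. Choose $\eta\in\Cci(\Rd)$ with $0\le\eta\le1$ and $\eta=1$ on the $1$-neighborhood of $K$. For $x\in K$ and $p\in\Rd$, the functions
\[ q_x:=\eta|\cdot-x|^2+1-\eta\ge\min\{|\cdot-x|^2,1\}\quad\text{and}\quad\ell_{x,p}:=\eta\,p^T(\cdot-x) \]
belong to a fixed finite-dimensional space $E\subset\D$. By convexity, $\|(H\chi)^+\|\to0$ as $\chi\to0$ in $E$.

First, we find a maximum at a point of twice differentiability. Fix a large $j$. The symbol $o(1)$ refers to the limit $\alpha\to\infty$. Define
\[ U^\alpha(x):=\max_{x'}\big(U(x')-\alpha|x-x'|^2\big),\qquad V_\alpha(y):=\min_{y'}\big(V(y')+\alpha|y-y'|^2\big). \]
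For large $\alpha$, these functions are constant outside the $\frac12$-neighborhood of $K_0$. The semiconvex function
\[ \Xi(x,y):=U^\alpha(x)-V_\alpha(y)-\Psi_j(x-y) \]
can only be positive if $|x-y|\le\frac12$. It therefore attains its maximum, which is at least $m$, at points $\hat x,\hat y$ within distance $1$ of $K_0$. Subtracting $(q_{\hat x}(x)+q_{\hat y}(y))/\alpha$ makes this maximum strict.

We use two facts about semiconvex functions, see~\cite[Theorem~A.2 and the proof of Lemma~A.3]{CIL}. They are twice differentiable almost everywhere. Moreover, if such a function has a strict maximum over a ball at the center, then the points that maximize it over the ball after subtracting a linear function of slope at most $\delta$ form a set of positive measure, for every $\delta>0$. Hence, after also subtracting $\ell_{\hat x,p}(x)+\ell_{\hat y,p'}(y)$ for suitable $|p|,|p'|\le1/\alpha$, the global maximum is attained at a point $(x_1,y_1)$, within distance $1/\alpha$ of $(\hat x,\hat y)$, at which $U^\alpha$ and $V_\alpha$ are twice differentiable.

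Second, we construct test functions. There are $\phi,\psi\in\D$ with
\[ U^\alpha\le\phi\le U^\alpha+q_{x_1}/\alpha\quad\text{and}\quad V_\alpha-q_{y_1}/\alpha\le\psi\le V_\alpha. \]
To obtain $\phi$, glue the second-order Taylor polynomial of $U^\alpha+q_{x_1}/(2\alpha)$ near $x_1$ to a smooth uniform approximation of this function elsewhere. The construction of $\psi$ is analogous. Let $x_2$ and $y_2$ be optimizers in the definitions of $U^\alpha(x_1)$ and $V_\alpha(y_1)$. Then $|x_1-x_2|+|y_1-y_2|=o(1)$ and
\begin{equation}\label{eq:value}
U(x_2)-V(y_2)-\Psi_j(x_2-y_2)\ge m-o(1).
\end{equation}
Put $\tilde\phi:=\phi(\cdot+x_1-x_2)$ and $\tilde\psi:=\psi(\cdot+y_1-y_2)$. Then $U-\tilde\phi$ has a global maximum at $x_2$, and $V-\tilde\psi$ has a global minimum at $y_2$. Furthermore,
\[ \tilde\phi(x)-\tilde\psi(y)-\Psi_j(x-y)-e(x,y) \]
has a global maximum at $(x_2,y_2)$, where $e$ collects the shifted perturbations and the error from shifting $\Psi_j$. Since $\Psi_j\in\Cb^3(\Rd)$, we have $\|e\|_{\Cb^2}=o(1)$. By Taylor's formula,
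\[ e(x,y)-e(x_2,y_2)\le\chi(x)+\chi'(y) \]
for functions $\chi=\ell_{x_2,o(1)}+o(1)q_{x_2}$ and $\chi'=\ell_{y_2,o(1)}+o(1)q_{y_2}$ in $E$. Thus, for $\phi_j:=\tilde\phi-\chi$ and $\psi_j:=\tilde\psi+\chi'$, the function $\phi_j(x)-\psi_j(y)-\Psi_j(x-y)$ has a global maximum at $(x_2,y_2)\in K^2$.

Third, convexity gives
\[ (1+\vartheta)H\big(\tfrac{\tilde\phi}{1+\vartheta}\big)\le H\phi_j+\vartheta H\big(\tfrac\chi\vartheta\big)\quad\text{and}\quad (1-\vartheta)H\big(\tfrac{\tilde\psi}{1-\vartheta}\big)\ge H\psi_j-\vartheta H\big(\tfrac{\chi'}\vartheta\big). \]
The subsolution and supersolution inequalities therefore imply
\[ U(x_2)-V(y_2)\le(1+\vartheta)f(x_2)-(1-\vartheta)f(y_2)+\lambda\big(H\phi_j(x_2)-H\psi_j(y_2)\big)+o(1). \]
Choose $\alpha=\alpha_j$ such that the error terms here and in~\eqref{eq:value} are at most $1/j$, and let $j\to\infty$. By~\eqref{eq:value}, $x_2-y_2\to0$. Semicontinuity then gives $\limsup_j(U(x_2)-V(y_2))\le m$, so $\Psi_j(x_2-y_2)\to0$. The hypothesis yields $m\le2\vartheta\|f\|$.
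\end{proof}

Let $\Lipb(r)$ be the set of all $r$-Lipschitz functions in $B(r)$, and put $\tau_zf:=f(\cdot+z)$. We fix a smooth nondecreasing function $\ell\colon\R_+\to\R_+$ which is eventually constant and satisfies $\ell(s)\le\min\{s,2\}$, with equality on $[0,1]$.

\begin{corollary}\label{cor:limit}
Let $S$ be a strongly continuous convex monotone semigroup on $\Cb(\Rd)$ which commutes with constants and whose generator extends $H$. Suppose that the following conditions hold:
\begin{enumerate}
\item There is $\omega\ge0$ with $S(t)\colon\Lipb(r)\to\Lipb(e^{\omega t}r)$ for all $r,t\ge0$.
\item For all $r,\epsilon>0$, there is $\delta>0$ with $S(t)\tau_zf\le\tau_zS(t)f+\epsilon t$ for all $f\in\Lipb(r)$ and $|z|,t\le\delta$.
\end{enumerate}
Then every approximation of $H$ converges to $S$.
\end{corollary}
\begin{proof}
Let $\xi\colon\Rd\to[0,1]$ be smooth with $\xi=0$ near zero and $\xi(z)=1$ for $|z|\ge1$. For $\delta_j\in(0,1/j]$, define
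\[ \Psi_j(z):=j\,\xi(z/\delta_j)\big(\ell(|z|)+\delta_j\big). \]
Then $\Psi_j\in\Lipb(Cj)$ with $C$ independent of $j$ and $\delta_j$. Choose $\delta_j$ according to (ii) for $r=Cj$ and $\epsilon=1/j$. Let $\phi,\psi\in\D$ and let $(x,y)$ be a global maximizer as in Theorem~\ref{thm:doubling}, with $z:=x-y$ and $|z|\le1$. After adding a constant, we may assume that the maximum is zero.

If $|z|\ge\delta_j$, put $w:=\inf_{y'}(\psi(y')+j\min\{|\cdot-y'|,2\}+j\delta_j)$. Then $\phi\le w\le\psi+j\delta_j$, and $w\in\Lipb(j)$ up to a constant. By (i),
\[ S(t)\phi(x)\le S(t)w(x)\le S(t)\psi(y)+j\delta_j+e^{\omega t}j|z|. \]
If $|z|<\delta_j$, put $w:=\inf_{y'}(\psi(y')+\Psi_j(\cdot-y'))$. Then $\phi\le w$, $\tau_zw\le\psi+\Psi_j(z)$, and $w\in\Lipb(Cj)$ up to a constant. Applying (ii) to $\tau_zw$ and the shift $-z$ gives
\[ S(t)\phi(x)\le S(t)w(x)\le S(t)\psi(y)+\Psi_j(z)+t/j\quad\text{for }t\le\delta_j. \]
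In both cases, equality holds at $t=0$. Differentiation yields $H\phi(x)-H\psi(y)\le\omega\Psi_j(z)+1/j$, so Theorem~\ref{thm:doubling} applies. The limit is $S$, since the constant sequence $S$ is an approximation of $H$.
\end{proof}

For $\kappa\equiv1$, the limit semigroups in~\cite[Corollary~2.15]{BKN} satisfy (i) and (ii). Hence, in the present setting, once one scheme for $H$ has the regularity required there, all approximations of $H$ converge. Note that (ii) is uniform on $\Lipb(r)$, as in that corollary, whereas~\cite[Theorem~2.13]{BKN} allows $\delta$ to depend on $f$.

\section{Examples}

\subsection{The uncertain shift semigroup}

Let $(S(t)f)(x):=\max_{|y-x|\le t}f(y)$ on $\Cb(\R)$, so that $Au=|u'|$ for $u\in\Cb^1(\R)$. The domain of the generator is not invariant, see~\cite{DKN}. Nevertheless, $A$ is m-dissipative by Theorem~\ref{thm:gen}(v). The point is that $D(A)$ contains functions with kinks. For instance, $u(x):=1-e^{-|x|}$ satisfies $(S(t)u)(x)=1-e^{-|x|-t}$, and hence $Au=e^{-|\cdot|}$. Since $\id-A$ is injective, the equation $v-|v'|=1-2e^{-|\cdot|}$ has no solution in $\Cb^1(\R)$. The failure of m-accretivity mentioned in~\cite[Subsection~2.3]{BKN} thus occurs for restrictions of the generator, but not for the generator on its full domain in the mixed topology.

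\subsection{Controlled jump diffusions}

Let $H\phi:=\sup_a(L^a\phi-c^a)$ for constants $c^a\ge0$ with $\inf_ac^a=0$, where
\begin{align*}
L^a\phi(x)&:=b^a(x)^TD\phi(x)+\tfrac12\tr\big(\sigma^a(x)\sigma^a(x)^TD^2\phi(x)\big)\\
&\quad+\int\big(\phi(x+\gamma^a(x,e))-\phi(x)-\gamma^a(x,e)^TD\phi(x)\big)\,\nu(\d e).
\end{align*}
Assume that $b^a$, $\sigma^a$ and $x\mapsto\gamma^a(x,\cdot)\in L^2(\nu)$ are bounded and Lipschitz, uniformly in $a$. Assumption~\ref{ass:H} holds, with (iii) obtained by dilating a fixed cut-off function. Take $\Psi_j(z):=j\ell(|z|^2)$. A maximizer $(x,y)$ as in Theorem~\ref{thm:doubling} with $|x-y|\le1$ is also a maximizer for the penalty $j|z|^2$. The maximum principle for the generator of the synchronous coupling gives
\[ L^a\phi(x)-L^a\psi(y)\le Cj|x-y|^2=C\Psi_j(x-y) \]
with $C$ independent of $a$ and $j$. Hence, every approximation of $H$ converges. Comparison for such operators is well known, cf.~\cite{BI,DFKN}. We include the example because state-dependent diffusion coefficients violate the translation condition in Corollary~\ref{cor:limit}, so that Theorem~\ref{thm:doubling} is strictly more general.

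\subsection{Two counterexamples}\label{sec:counter}

We first show that the translation condition in~\cite[Theorem~2.13]{BKN} cannot simply be omitted, using the diffusion of Girsanov~\cite{Gir}. Let $\sigma(x):=\min\{|x|^{1/4},1\}$ and
\[ \sigma_n:=\max\{\sigma,1/n\}\ \text{ for even }n,\qquad \sigma_n:=\min\{\sigma,n|\cdot|\}\ \text{ for odd }n. \]
These coefficients are Lipschitz and converge uniformly to $\sigma$. Let $S_n$ be the transition semigroup of $\d Y_t=\sigma_n(Y_t)\,\d W_t$. The generators converge uniformly on $\Cb^\infty(\R)$ to $H\phi:=\frac12\sigma^2\phi''$, and the sequence is stable by Theorem~\ref{thm:test}. The solutions are martingales and are ordered by their initial values, so $\E|Y_t^x-Y_t^y|=|x-y|$. Hence, $S_n(t)$ maps $\Lipb(r)$ into itself.

Suppose that $S_n\to S$. The odd indices give $(S(t)f)(0)=f(0)$ for all $f$. For even $n$, put $U_n(x):=2\int_0^x\int_0^y\sigma_n(s)^{-2}\,\d s\,\d y$, and let $\chi\in\Cci(\R)$ equal one near zero. Since $\sigma^{-2}$ is locally integrable, $U_n$ and $U_n'$ converge locally uniformly. Thus $\chi U_n$ converges to some $u$, and
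\[ A_n(\chi U_n)=\chi+\sigma_n^2\big(\chi'U_n'+\tfrac12\chi''U_n\big) \]
converges to some $g$ with $g(0)=1$. Lemma~\ref{lem:closed} gives $Au(0)=1$, a contradiction.

Next, we show that convexity of the approximating semigroups cannot be dropped from Theorem~\ref{thm:main}. Let $X$ be a single point, and let $S_n$ be the flow on $\R$ of
\[ \dot u=A_nu:=-(2+\sin(nu))u. \]
The maps $S_n(t)$ are monotone and satisfy $|S_n(t)u|\le|u|$. They are $3$-Lipschitz, because their derivative at $u\neq0$ is $A_n(S_n(t)u)/A_nu$. The graph limit $A_\infty$ contains the generators of both linear semigroups $e^{-t}$ and $e^{-3t}$, but at most one of them can be the limit.

\appendix

\section{A convergence criterion}

\begin{lemma}\label{lem:conv}
Let $f_n\in\Cb(X_n)$ with $\sup_n\|f_n\|<\infty$.
\begin{enumerate}
\item The sequence converges if and only if $f_n(x_n)$ converges for every convergent sequence $x_n\in X_n$. In this case, its limit satisfies $f(\lim_nx_n)=\lim_nf_n(x_n)$.
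\item The sequence converges if, for all $\epsilon>0$ and $K\Subset X$, there is a convergent sequence $g_n\in\Cb(X_n)$ with $\limsup_n\|f_n-g_n\|_K\le\epsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
A convergent sequence together with its limit is compact. This gives the necessity in (i) and shows that (ii) follows from (i).

For sufficiency in (i), interlacing shows that $f(x):=\lim_nf_n(x_n)$ depends only on $x=\lim_nx_n$. Completing subsequences shows that $f_{n_j}(y_j)\to f(x)$ whenever $n_j\uparrow\infty$ and $X_{n_j}\ni y_j\to x$. Given $x^j\to x$, choose $n_j\uparrow\infty$ and $y_j\in X_{n_j}$ within distance $1/j$ of $x^j$ such that $|f_{n_j}(y_j)-f(x^j)|\le1/j$. Then $f(x^j)\to f(x)$, so $f$ is continuous. If $\|f_n-f\|_K\not\to0$, compactness yields $y_j\to x$ with $f_{n_j}(y_j)-f(y_j)\not\to0$, which is impossible.
\end{proof}

\section{Convexity estimates and continuity from above}

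The following lemma is a variant of~\cite[Corollary~C.2]{BKN}, with a direct proof.

\begin{lemma}\label{lem:equi}
Let $\fS$ be stable and $r,T\ge0$.
\begin{enumerate}
\item For $S\in\fS$, $t\le T$ and $f,g\in B(r)$,
\[ \|S(t)f\|\le M_T(r)\quad\text{and}\quad\|S(t)f-S(t)g\|\le2M_T(r+1)\|f-g\|. \]
\item Consider all convex maps $\Phi\colon\Cb(Y)^2\to\Cb(Y)$ with $\Phi(0,0)=0$ for which there is $S\in\fS$ on $\Cb(Y)$ with
\[ \Phi(f,g)\le\sup_{t\le T}\max\{S(t)f,S(t)g\}\quad\text{for all }f,g\in\Cb(Y). \]
These maps are equicontinuous on $B(r)^2$. In particular, the operators $S(t)$ with $S\in\fS$ and $t\le T$ are equicontinuous on $B(r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first bound follows from $-S(t)(-f)\le S(t)f\le S(t)r$. For $\delta:=\|f-g\|\in(0,1]$, convexity gives
\[ S(t)f-S(t)g\le\delta\big(S(t)(g+(f-g)/\delta)-S(t)g\big), \]
and the case $\delta>1$ is trivial. This proves (i).

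For (ii), we first show that, for all $c>0$ and $K\Subset X$, there are $\delta>0$ and $K'\Subset X$ such that $S(t)f\le1$ on $K$ for all $S\in\fS$, $t\le T$ and $f\in B(c)$ with $\|f\|_{K'}<\delta$. Let $(x_i)_{i\in\N}$ be dense in $X$. For each $m$, the functions $\min\{1,m\operatorname{dist}(\cdot,\{x_1,\dots,x_k\})\}$ decrease to zero as $k\to\infty$. By stability, one of them, say $g_m$, satisfies $S(t)(2^{m+1}cg_m)\le1$ on $K$ for all $S$ and $t\le T$. It equals one outside a finite union $C_m$ of closed balls of radius $1/m$.

By completeness, $K':=\bigcap_mC_m$ is compact, and every closed set disjoint from $K'$ is disjoint from $C_1\cap\dots\cap C_l$ for some $l$. Applying this to $\{f\ge\delta\}$ gives $f\le\delta+c\sum_{m\le l}g_m$. For $\delta:=1/(2M_T(2))$, convexity yields
\[ S(t)f\le\tfrac12S(t)(2\delta)+\sum_{m\le l}2^{-m-1}S(t)(2^{m+1}cg_m)\le1\quad\text{on }K. \]
Finally, for $p,q\in B(r)^2$ and $L\ge1$,
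\[ \Phi p-\Phi q\le\frac{\Phi(q+L(p-q))-\Phi q}L\le\frac{2M_T(2r)}L+\frac{\Phi(2L(p-q))}{2L}. \]
Choose $L$ large, and apply the preceding statement to the two components of $2L(p-q)$.
\end{proof}

\end{document}
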